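# Ambient geometrization of coarse expanding dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haïssinsky and Pilgrim showed that the repellor of a topologically coarse expanding conformal (cxc) system carries a canonical gauge of metrics, in which the dynamics is "essentially" metrically cxc. We remove the qualifier: a metric on the repellor extends to a cxc metric on the ambient space if and only if it lies in the gauge. We then show that the dynamics on the repellor alone determines the gauge if and only if it is unbranched. It always determines the Ahlfors regular conformal dimension. As an application, we characterize the semihyperbolic polynomials for which all conjugacies of Julia sets are quasisymmetric.

## 1. Introduction

By a theorem of Bowditch, a uniform convergence action on a perfect metrizable compactum is the boundary action of a hyperbolic group. The topological dynamics therefore selects a class of metrics, and in each of them the action is conformal in a coarse sense. Haïssinsky and Pilgrim [HP] carried this principle across Sullivan's dictionary, to branched coverings $f:\mathfrak X_1\to\mathfrak X_0$ of locally connected spaces. Their main theorem [HP, Theorem 1.0.2] attaches to each topologically cxc system a quasisymmetry class $\mathcal G(f)$ of metrics on its repellor $X$, in which $f$ is *essentially* metrically cxc.

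The qualifier appears because these metrics live on $X$, whereas the metric axioms concern connected open subsets of $\mathfrak X_0$. It is removed in [HP, Corollaries 3.5.4 and 3.5.5] when $\mathfrak X_0=X$ and, after a change of ambient space, when $f$ is unbranched. The general case is left open there. Our first result settles it.

**Theorem 1.1 (Characterization of cxc metrics).** *Let $f:\mathfrak X_1\to\mathfrak X_0$ be topologically cxc with repellor $X$, and let $\mathfrak X_0$ be metrizable.*

1. *A metric on $X$ extends to a metric on $\mathfrak X_0$ for which $f$ is metrically cxc if and only if it belongs to $\mathcal G(f)$.*
2. *Let $\lambda>1$ be the expansion factor of any visual metric on $X$. Then $f$ is metrically cxc for a metric on $\mathfrak X_0$ in which small balls are connected and $f(B(x,r))=B(f(x),\lambda r)$ for all $x\in f^{-1}(\mathfrak X_1)$ and all $r$ below a fixed bound.*

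Metrizability is clearly necessary, and it can always be arranged without changing $f|_X$ or the gauge (Proposition 2.1). The existence of a metric satisfying the two distortion axioms requires only Axiom [Expansion] (Theorem 3.1).

A second question concerns uniqueness. The gauge is invariant under conjugacies of the ambient systems. In [HP, §3.5.1] it is suggested that it should depend only on $f|_X$, as it does for groups. Call a topologically cxc system a *realization* of $f|_X$ if its repellor is $X$ and it agrees with $f$ there.

**Theorem 1.2 (Dependence on the ambient space).** *Let $f$ be topologically cxc with repellor $X$.*

1. *If $f|_X$ is locally injective, all its realizations have the same gauge.*
2. *If $f|_X$ is not locally injective, its realizations have uncountably many distinct gauges.*
3. *If $f|_X$ is not locally injective and some component of $X$ is a point, then some homeomorphism of $X$ commutes with $f$ and is not quasisymmetric for $\mathcal G(f)$.*

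The main numerical invariant of the gauge is nevertheless intrinsic.

**Theorem 1.3 (Invariance of conformal dimension).** *The gauges of all realizations of $f|_X$ have the same Ahlfors regular conformal dimension.*

The dictionary thus reads as follows.

| Hyperbolic groups | Cxc maps |
|---|---|
| every metric in the gauge makes the action uniformly quasimöbius | every metric in the gauge extends to a cxc metric |
| the boundary action determines the gauge | the map on the repellor determines the gauge iff it is unbranched |
| the boundary action determines the Ahlfors regular conformal dimension | so does the map on the repellor |

The failure of uniqueness already occurs in one complex variable. A semihyperbolic polynomial admits a non-quasisymmetric self-conjugacy of its Julia set exactly when it is not hyperbolic and its Julia set is disconnected (Theorem 6.1). An example is $27z(z-1)^2$.

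Metrics adapted to expanding branched coverings have since been studied by Bonk and Meyer [BM] on the sphere, by Das, Przytycki, Tiozzo, Urbański and Zdunik [DPTUZ], and by Bonk, Hlushchanka and Meyer [BHM]. Their general constructions also produce metrics on the repellor. Theorem 1.2(1) is in substance known, since an expanding covering has intrinsic visual metrics (Fried [Fd]; see Nekrashevych [Ne]). We include its short proof to complete the dichotomy.

Our method for Theorem 1.1 is to measure connected sets rather than pairs of points. A connected set is declared large if it soon becomes large under iteration, or if it soon escapes with a definite diameter. This combines Mather's device for constructing adapted metrics with the chain argument of Frink [Fr], which is also used in [DPTUZ].

**Contents.** Section 2 recalls the axioms. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3. Section 6 treats rational maps.

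**Notation.** Balls are open. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points, scales and iterates involved. We write $a\asymp b$ if also $b\lesssim a$.

## 2. Coarse expanding systems

### 2.1. Finite branched coverings

The local degree $\deg(f;x)$ is the least $m$ such that $f$ is at most $m$-to-one near $x$. A continuous map of locally compact Hausdorff spaces is a *finite branched covering* (fbc) of degree $d$ if the local degrees sum to $d$ on every fiber, and if each $x$ has a compact neighborhood in which they sum to $\deg(f;x)$ on all fibers over points near $f(x)$. Such a map is open, proper and onto. Its *principal values*, those with $d$ preimages, are dense [HP, Lemma 2.1.2].

**Fiber criterion.** A continuous map is an fbc of degree $d$ if and only if its fibers, with suitable positive multiplicities, form a continuous family of unordered $d$-tuples which consist of distinct points over a dense set.

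Necessity is contained in the lemma just cited and its proof. Conversely, a point of multiplicity $m$ has small neighborhoods containing exactly $m$ points of each nearby tuple, and these are distinct over a dense set. So the multiplicity is the local degree, and both conditions follow.

### 2.2. The axioms

A *system* is an fbc $f:\mathfrak X_1\to\mathfrak X_0$ of degree $d\ge2$ between locally connected spaces with finitely many components, where $\mathfrak X_1$ is open and relatively compact in $\mathfrak X_0$. Put $\mathfrak X_n=f^{-n}(\mathfrak X_0)$, so that $\overline{\mathfrak X_{n+1}}$ is a compact subset of $\mathfrak X_n$. The *repellor* is $X=\bigcap\mathfrak X_n$, and $f|_X$ is also required to be an fbc of degree $d$. The space $\mathfrak X_0$ has no isolated point, since the preimages of one would give $d^n$ components.

Let $Z=\mathfrak X_0\cup\{\infty\}$ be the one-point compactification. Define $F:Z\to Z$ by $F=f$ on $\mathfrak X_1$ and $F=\infty$ elsewhere. Since $f$ is proper, $F$ is continuous.

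A *domain* is a nonempty connected open subset of $\mathfrak X_0$. A *pullback of order $n$* of a domain $V$ is a component of $f^{-n}(V)$. It maps onto $V$ by an fbc [HP, Lemma 2.1.3]. Let $\mathcal U_0$ be a finite cover of $X$ by domains in $\mathfrak X_1$ which meet $X$, and let $\mathcal U_n$ consist of their pullbacks of order $n$. The system is *topologically cxc* if the following hold for some $\mathcal U_0$.

- **[Expansion]** Each cover of $X$ by open subsets of $\mathfrak X_0$ is refined by $\mathcal U_n$ for all large $n$.
- **[Irreducibility]** Each neighborhood of a point of $X$ has an iterated image containing $X$.
- **[Degree]** There is $p$ such that $f^n$ has degree at most $p$ on each $U\in\mathcal U_n$, for all $n$.

Suppose $\mathfrak X_0$ carries a compatible metric. For $y\in U$, let $L$ be the supremum of the distances from $y$ to points of $U$, and let $l=\sup\{r\le L:B(y,r)\subset U\}$. Put $\mathrm{Round}(U,y)=L/l$. A topologically cxc system is *metrically cxc* if two further axioms hold. In them, all sets belong to $\bigcup\mathcal U_n$, tildes denote preimages under a common iterate, and the controlling functions do not depend on that iterate.

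- **[Roundness distortion]** Each of $\mathrm{Round}(U,y)$ and $\mathrm{Round}(\widetilde U,\tilde y)$ is bounded by an increasing function of the other.
- **[Diameter distortion]** If $U'\subset U$ and $\widetilde U'\subset\widetilde U$, each of $\operatorname{diam}U'/\operatorname{diam}U$ and $\operatorname{diam}\widetilde U'/\operatorname{diam}\widetilde U$ is bounded by an increasing function of the other which tends to $0$ at $0$.

As in the verifications in [HP, Theorems 2.8.2 and 4.2.4], the last functions may take values larger than $1$.

A metric on $X$ is *visual with factor* $\lambda>1$ if there is $C$ such that, for all $n$, the sets $U\cap X$ with $U\in\mathcal U_n$ have diameter at most $C\lambda^{-n}$, and each ball of radius $\lambda^{-n}/C$ lies in one of them. Visual metrics $\theta_1,\theta_2$ with factors $\lambda,\lambda^\gamma$ satisfy $\theta_2\asymp\theta_1^\gamma$. The metrics $d_\varepsilon$ of [HP] are visual [HP, Proposition 3.3.2]. The *gauge* $\mathcal G(f)$ is their quasisymmetry class, and it does not depend on $\mathcal U_0$.

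We use the following facts from [HP].

- **(a)** If $f$ is topologically cxc, then $X$ is perfect. The periodic points are dense in $X$, and so is the backward orbit of each point of $X$ (Proposition 2.4.1).
- **(b)** If $f$ is metrically cxc, the induced metric on $X$ is uniformly perfect and doubling, and it lies in $\mathcal G(f)$ (Propositions 2.6.7 and 2.6.10, Theorem 3.5.1).
- **(c)** A quasisymmetric change of metric on $\mathfrak X_0$ preserves the property of being metrically cxc (Theorem 2.8.2).

### 2.3. Metrizable models

**Proposition 2.1.** *If $f$ is topologically cxc, then $f|_X$ has a realization with a metrizable ambient space and the same visual metrics.*

**Proof.** Replace $\mathfrak X_0$ by a $\sigma$-compact open neighborhood of $\overline{\mathfrak X_1}$ with finitely many components, $\mathfrak X_1$ by its preimage, and $\mathcal U_0$ by $\mathcal U_1$. Then some $\chi\in C(Z)$ vanishes exactly at $\infty$.

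For $U\in\mathcal U_0$ choose a continuous $\varphi_U\ge0$ with compact support in $U$, so that the sets $\{\varphi_U>0\}$ cover $X$. For a pullback $\widetilde U$ of order $n$, let $\varphi_{\widetilde U}$ equal $\varphi_U\circ f^n$ on $\widetilde U$ and $0$ elsewhere. Put $f_*\varphi(y)=\sum_{f(x)=y}\deg(f;x)\varphi(x)$.

By adjoining countably many functions in each of countably many steps, we obtain a countable ring $\mathcal A\subset C(Z)$ with three properties:

- It contains $1$, $\chi$ and all the $\varphi_{\widetilde U}$.
- It is stable under $\varphi\mapsto\varphi\circ F$ and $\varphi\mapsto\chi f_*\varphi$.
- Every nonempty subset of $\mathfrak X_0$ defined by finitely many strict rational bounds on members of $\mathcal A$ contains a principal value whose preimages are separated by $\mathcal A$.

Let $\pi:Z\to\mathbb R^{\mathcal A}$ be evaluation. The sets $\mathfrak X_n=\{\chi\circ F^n\ne0\}$ are saturated for $\pi$. The quotients $\pi(\mathfrak X_0)$ and $\pi(\mathfrak X_1)$ are metrizable, locally compact and locally connected, and $f$ descends to a continuous map $g$ between them.

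If $y,y'\in\mathfrak X_0$ and $\pi(y)=\pi(y')$, then $f_*\varphi(y)=f_*\varphi(y')$ for all $\varphi\in\mathcal A$. So the fibers over $y$ and $y'$ project to the same unordered tuple. By the fiber criterion, $g$ is an fbc of degree $d$. Its repellor is $\pi(X)$. By [Expansion] the $\varphi_{\widetilde U}$ separate the points of $X$, so we may identify $\pi(X)$ with $X$.

Cover $X$ by finitely many domains $W$ of the quotient, each inside some $\pi\{\varphi_U>0\}$. As $\widetilde U$ ranges over the pullbacks of $U$ of order $n$, the sets $\pi\{\varphi_{\widetilde U}>0\}$ are open and disjoint, and they cover $g^{-n}(W)$. Hence the $\pi$-preimage of each pullback of $W$ lies in a single $\widetilde U$. This gives [Expansion] and [Degree] for $g$, and [Irreducibility] depends only on $f|_X$.

Conversely, for some $N$ every element of $\mathcal U_N$ projects into some $W$. Pulling back, the two sequences of covers of $X$ refine each other up to a bounded shift of levels. They therefore define the same visual metrics. ∎

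From now on all ambient spaces are metrizable.

## 3. Geometrization of the ambient space

In this section $f$ is a system satisfying [Expansion]. The other two topological axioms are used only in §3.4, and in the remark following (3.1).

A compatible metric $D\le1$ on $\mathfrak X_0$ is an *ambient visual metric with factor* $\lambda>1$ if the following hold for some $r_0\in(0,1]$.

- **(V1)** Balls of radius at most $r_0$ are connected.
- **(V2)** For $x\in\mathfrak X_2$ and $r\le r_0$, the ball $B(x,r/\lambda)$ lies in $\mathfrak X_1$, and $f$ maps it onto $B(f(x),r)$.
- **(V3)** $\operatorname{diam}U\lesssim\lambda^{-n}$ for $U\in\mathcal U_n$.

We always take $r_0$ so small that each $B(x,r_0)$ with $x\in X$ lies in an element of $\mathcal U_0$. By (V1) and (V2), $B(x,r_0\lambda^{-n})$ then lies in an element of $\mathcal U_n$. Thus $D|_X$ is visual. Moreover there is $C_0\ge1$ such that, for $x\in X$ and $r\le r_0$,
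$$\text{every pullback of }B(x,r)\text{ of order }n\text{ has diameter at most }C_0r\lambda^{-n}.\tag{3.1}$$
If [Degree] holds, $f^n$ is at most $p$-to-one on such a pullback.

**Theorem 3.1 (Ambient visual metrics).** *Ambient visual metrics exist for all $\lambda>1$ close enough to $1$. Every ambient visual metric satisfies [Roundness distortion] and [Diameter distortion] with linear controlling functions.*

### 3.1. The distortion axioms

We begin with the second assertion. Each $U\in\mathcal U_0$ contains a ball $B(y,r)$ with $y\in X$ and $r\le r_0$, and this ball contains a point $y'\ne y$. A pullback of $U$ of order $n$ contains a ball $B(\tilde y,r\lambda^{-n})$ mapping onto $B(y,r)$. By (V2), a preimage of $y'$ in this ball is at distance at least $\lambda^{-n}D(y,y')$ from $\tilde y$. With (V3) this gives $\operatorname{diam}U\asymp\lambda^{-n}$ for $U\in\mathcal U_n$, and [Diameter distortion] follows.

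For $y\in U\in\mathcal U_n$ put
$$\ell(U,y)=\sup\{r\le r_0:B(y,r\lambda^{-n})\subset U\}.$$
Then $\mathrm{Round}(U,y)\asymp1/\ell(U,y)$. Suppose $f^k$ maps $(\widetilde U,\tilde y)$ to $(U,y)$. The ball $B(\tilde y,r\lambda^{-n-k})$ is connected and maps onto $B(y,r\lambda^{-n})$. So it lies in $\widetilde U$ if and only if its image lies in $U$. Hence $\ell(\widetilde U,\tilde y)=\ell(U,y)$, which proves [Roundness distortion].

### 3.2. Sizes of connected sets

The space $\mathfrak X_0=f(\mathfrak X_1)$ is second countable, so $Z$ has a compatible metric $\rho\le1$. Fix a compact neighborhood $K\subset\mathfrak X_1$ of $\overline{\mathfrak X_2}$. Fix $\delta>0$ such that each subset of $X$ of $\rho$-diameter at most $\delta$ lies in an element of $\mathcal U_0$.

A *chain* is a finite sequence of domains in which consecutive terms meet. A *size function with factor* $\lambda$ assigns to each domain $E$ a number $s(E)\in[0,1]$, subject to three conditions.

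- **(S1)** For any sequence of domains, $s(E_i)\to0$ if and only if $\operatorname{diam}_\rho E_i\to0$.
- **(S2)** $s(\bigcup E_i)\lesssim\sum s(E_i)$ for all chains.
- **(S3)** $s(f(E))=\lambda s(E)$ if $E\subset K$ and $\operatorname{diam}_\rho E\le\delta$.

**Lemma 3.2 (From sizes to metrics).** *Let $s$ be a size function with factor $\lambda$. Let $D(x,y)$ be the infimum of the lengths $\sum s(E_i)$ of chains from $x$ to $y$, or $1$ if there is no such chain. Then $D$ is an ambient visual metric with factor $\lambda$.*

**Proof.** We have $\operatorname{diam}_DE\le s(E)$ for every domain, so $D\le1$. By (S1), (S2) and local connectedness, $D$ is a compatible metric. For $r\le1$, the ball $B(x,r)$ is the union of the chains of length less than $r$ starting at $x$. This gives (V1). By [Expansion], (S3) applies to all elements of $\mathcal U_n$ once $n$ is large. This gives (V3).

Let $x\in\mathfrak X_2$ and let $r$ be small. A chain from $x$ of length less than $r/\lambda$ has a union of small $\rho$-diameter, so (S3) applies to its terms. Hence $f$ maps $B(x,r/\lambda)$ into $B(f(x),r)$.

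Conversely, take a chain from $f(x)$ of length less than $r$. Its union $V$ meets $\mathfrak X_1$ and has small $\rho$-diameter. The pullback $\widetilde V$ containing $x$ also has uniformly small $\rho$-diameter. Otherwise a Hausdorff limit, as $r\to0$, would give a nondegenerate continuum in a fiber of $f$ over $\overline{\mathfrak X_1}$.

Pullbacks map onto their images, so the chain lifts term by term to a chain in $\widetilde V$ starting at $x$. By (S3), the lift has length less than $r/\lambda$. This proves (V2). ∎

The next lemma completes the proof of Theorem 3.1.

**Lemma 3.3 (Existence of sizes).** *For every $\lambda>1$ close enough to $1$ there is a size function $s$ with factor $\lambda$, whose metric satisfies $\operatorname{diam}_DE\asymp s(E)$ for all domains $E$.*

**Proof.** Collapse $K$ by means of the pseudometric
$$\rho_0(x,y)=\min\{\rho(x,y),\ \rho(x,K)+\rho(y,K)\}.$$
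For connected $E\subset Z$, let $\omega(E)=1$ if $\operatorname{diam}_\rho E>\delta$, and let $\omega(E)=\operatorname{diam}_{\rho_0}E$ otherwise. Put
$$\sigma(E)=\sup_{n\ge0}2^{-n}\omega(F^n(E)).$$
This function is monotone under inclusion. If $E\subset K$ and $\operatorname{diam}_\rho E\le\delta$, then $\omega(E)=0$, so $\sigma(f(E))=2\sigma(E)$.

*Step 1: $\sigma(E_i)\to0$ if and only if $\operatorname{diam}_\rho E_i\to0$.* The "if" part follows from the uniform continuity of each $F^n$. Suppose the other part fails. Then there are connected sets with $\sigma(E_i)\to0$ whose closures converge to a nondegenerate continuum $E$. For every $n$,
$$\operatorname{diam}_\rho F^n(E)\le\delta\qquad\text{and}\qquad\operatorname{diam}_{\rho_0}F^n(E)=0.$$
A nondegenerate continuum of $\rho_0$-diameter zero lies in $K$. Its image is again nondegenerate, since $f$ is finite-to-one. By induction all $F^n(E)$ lie in $K$, so $E\subset X$. By the choice of $\delta$, the continuum $E$ lies in an element of $\mathcal U_n$ for every $n$. This contradicts [Expansion].

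*Step 2: there is $M$ such that $\sigma(\bigcup E_i)\le M\sup\sigma(E_i)$ for every family of connected sets which all meet one member of the family.* By Step 1, connected sets of $\rho$-diameter at least $\delta/3$ satisfy $\sigma\ge c$ for some $c>0$. Put $M=\max\{3,1/c\}$ and $E=\bigcup E_i$. For both $\rho$ and $\rho_0$, the diameter of $F^n(E)$ is at most three times the supremum of the diameters of the $F^n(E_i)$. In either case of the definition of $\omega$, therefore,
$$\omega(F^n(E))\le M\sup_i\sigma(F^n(E_i))\le M2^n\sup_i\sigma(E_i).$$

*Step 3: conclusion.* Take any $\alpha>0$ with $M^\alpha\le2$, and put $s=\sigma^\alpha$ and $\lambda=2^\alpha$. Then (S1) and (S3) hold.

We prove by induction on the number of terms that the union of a chain of length $S$ has size at most $2S$. Choose $j$ so that the subchains before and after $E_j$ each have length at most $S/2$. Their unions have size at most $S$ and meet $E_j$, so Step 2 applies. This is (S2).

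Finally, fix $x$ in a domain $E$. Each $y\in E$ lies with $x$ in a domain of size at most $4\operatorname{diam}_DE$. By Step 2, $s(E)\le8\operatorname{diam}_DE$. ∎

### 3.3. Extending metrics

The next proposition involves no dynamics. It is close to a sewing lemma of Haïssinsky for proper spaces (see [Ha, Proposition 2.4]). We need an exact extension to a space which may be incomplete, so we give a proof.

**Proposition 3.4 (Quasisymmetric extension).** *Let $(Y,D)$ be a bounded metric space, and let $X\subset Y$ be compact and uniformly perfect, with more than one point. Every metric $\theta$ on $X$ quasisymmetric to $D|_X$ extends to a metric $\hat\theta$ on $Y$ quasisymmetric to $D$. If $\theta\asymp D^\gamma$, then*
$$\hat\theta(y,z)\asymp D(y,z)\bigl(D(y,z)+D(y,X)\bigr)^{\gamma-1}.$$

**Proof.** For $a\in X$ put $H(a,r)=\operatorname{diam}_\theta(X\cap B_D(a,r))$, with $H(a,0)=0$. By [He, Proposition 10.8 and Theorem 11.3] there is $\alpha\in(0,1]$ such that
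$$(r/R)^{1/\alpha}\lesssim H(a,r)/H(a,R)\lesssim(r/R)^\alpha\qquad(0<r\le R\lesssim\operatorname{diam}Y).\tag{3.2}$$
Also $\theta(a,b)\asymp H(a,D(a,b))$, and $H(a,R)\asymp H(b,R')$ whenever $D(a,b)\lesssim R\asymp R'$.

For $y\in Y$ let $\bar y$ be a nearest point of $X$. Put $t(y)=D(y,\bar y)$ and $w(y)=H(\bar y,t(y))$. Define $\Phi(y,0)=0$ and
$$\Phi(y,r)=\frac{r}{r+t(y)}H(\bar y,r+t(y)),\qquad\Psi(y,z)=\Phi(y,D(y,z))+\Phi(z,D(y,z)).$$
The two terms of $\Psi$ are comparable. We have $\Phi(y,r)\asymp rw(y)/t(y)$ for $0<r\le t(y)$, and $\Phi(y,r)\asymp H(\bar y,r)$ for $r\ge t(y)$. So $\Phi(y,\cdot)$ also satisfies (3.2).

Next we claim that
$$\Psi(y,z)\lesssim\theta(\bar y,\bar z)+w(y)+w(z),\quad\text{with }\asymp\text{ if }D(y,z)\ge t(y)/2.\tag{3.3}$$
If $D(y,z)<t(y)/2$, then $\Psi(y,z)\lesssim w(y)$. Otherwise the largest of $D(\bar y,\bar z)$, $t(y)$ and $t(z)$ is comparable to $D(y,z)$, and both sides are comparable to $H(\bar y,D(y,z))$.

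We now show that, for every finite sequence $y_0,\dots,y_m$,
$$\Psi(y_0,y_m)\lesssim S:=\sum\Psi(y_{i-1},y_i).\tag{3.4}$$

Suppose first that $y_1,\dots,y_{m-1}$ lie in $B(y_0,t(y_0)/2)$. Then $\Phi(y_i,\cdot)\asymp\Phi(y_0,\cdot)$ for $i<m$. All steps but the last have length at most $t(y_0)$, and in this range $\Phi(y_0,\cdot)$ is comparable to a linear function. Hence
$$S\gtrsim\Phi(y_0,D(y_0,y_{m-1}))+\Phi(y_0,D(y_{m-1},y_m))\gtrsim\Psi(y_0,y_m).$$

In general, put $z_0=y_0$, and let $z_{j+1}$ be the first term after $z_j$ at distance at least $t(z_j)/2$ from it. Let $z_k$ be the last point so obtained. If $k=0$, the first case applies. Otherwise, the first case, (3.3) and the triangle inequality for $\theta$ give
$$S\gtrsim\sum_j\Psi(z_j,z_{j+1})\gtrsim\theta(\bar y_0,\bar z_k)+w(y_0)+w(z_k).$$
Since $D(z_k,y_m)\le t(z_k)/2$, we also have $\theta(\bar z_k,\bar y_m)+w(y_m)\lesssim w(z_k)$. Now (3.3) yields (3.4).

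The infimum of the sums $S$ is therefore a metric $\theta_1\asymp\Psi$. On $X$ it is comparable to $\theta$. Rescale it so that $\theta_1\ge\theta$ there. Then
$$\hat\theta(y,z)=\min\Bigl\{\theta_1(y,z),\ \inf_{a,b\in X}\bigl(\theta_1(y,a)+\theta(a,b)+\theta_1(b,z)\bigr)\Bigr\}$$
is a metric which extends $\theta$ and is comparable to $\theta_1$. Thus $\hat\theta(y,z)\asymp\Phi(y,D(y,z))$, and quasisymmetry follows from (3.2) for $\Phi$. If $\theta\asymp D^\gamma$, then $H(a,r)\asymp r^\gamma$, which gives the last assertion. ∎

### 3.4. Proof of Theorem 1.1

Take $s$ and $D$ from Lemma 3.3, with a factor $\lambda_0$ close to $1$. By Theorem 3.1, $f$ is metrically cxc for $D$. By (b), $X$ is uniformly perfect.

**(1)** By Proposition 3.4, a metric in $\mathcal G(f)$ extends to a metric quasisymmetric to $D$. By (c), $f$ is metrically cxc for this extension. The converse is part of (b).

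**(2)** Let $\theta$ be visual with factor $\lambda=\lambda_0^\gamma$, where we may assume $\gamma\ge1$. Then $\theta\asymp D^\gamma$. Let $\hat\theta$ be its extension.

Put $\tau(y)=\sup\{n:y\in\mathfrak X_n\}$. We claim that $D(y,X)\asymp\lambda_0^{-\tau(y)}$. The lower bound holds because $B(x,r_0\lambda_0^{-n})\subset\mathfrak X_{n+1}$ for $x\in X$. For the upper bound, choose $N$ so that $\mathcal U_0$ covers $\mathfrak X_N$. Then $\mathcal U_n$ covers $\mathfrak X_{N+n}$, and its elements meet $X$.

For domains $E$ define
$$s'(E)=2^{1-\gamma}s(E)\Bigl(s(E)+\sup_E\lambda_0^{-\tau}\Bigr)^{\gamma-1}.$$
This function satisfies (S1). It satisfies (S3) with factor $\lambda$, since $\tau\circ f=\tau-1$. By Lemma 3.3 and Proposition 3.4, $s'(E)\asymp\operatorname{diam}_{\hat\theta}E$, which gives (S2). Lemma 3.2 and Theorem 3.1 finish the proof. ∎

## 4. The gauges of a given repellor

In this section $f$ is topologically cxc, and $D$ is an ambient visual metric with factor $\lambda$. We prove the three parts of Theorem 1.2 in turn. Recall that a quasisymmetric map of a bounded uniformly perfect space is Hölder continuous [He, Corollary 11.5].

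### 4.1. Unbranched repellors

Suppose $f|_X$ is locally injective. Then every point of $X$ has $d$ preimages, so $f$ is injective on all small balls centered on $X$. By (V2), $D(f(x),f(y))=\lambda D(x,y)$ for all $x,y\in X$ close enough to each other.

The same holds for an ambient visual metric $D'$ of another realization, and we may choose the two metrics with the same factor. Under iteration, the ratio $D'/D$ of a pair of distinct points is unchanged until the pair leaves a fixed neighborhood of the diagonal. Outside that neighborhood the ratio is bounded above and below. So $D'\asymp D$ on $X$, which proves Theorem 1.2(1). ∎

### 4.2. Pairs near a branch point

For the rest of this section, $f|_X$ fails to be locally injective at a point $c$.

**Lemma 4.1.** *There are $\eta\in(0,r_0]$ and pairwise distinct points $a_i,b_i\in X\setminus\{c\}$, $i\ge1$, converging to $c$, such that:*

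1. *$f(a_i)=f(b_i)$, and this point lies in a domain all of whose pullbacks map homeomorphically onto it;*
2. *$D(f^n(a_i),c)\ge\eta$ for all $i$ and all $n\ge1$.*

**Proof.** The point $c$ is not recurrent. Otherwise, starting from an element of $\mathcal U_0$ containing $c$, we could repeatedly take pullbacks containing $c$. The degree would at least double each time, contrary to [Degree]. So choose $r\le r_0$ with $D(f^n(c),c)\ge2r$ for all $n\ge1$.

Choose $n$ and $W\in\mathcal U_n$ so that the degree of $f^n|_W$ is maximal. All pullbacks of $W$ then map homeomorphically onto it. By (a), $W$ contains a periodic point $z$ outside the forward orbit of $c$. Let $S$ be a finite set of iterated preimages of $z$ which meets every ball $B(x,r)$ with $x\in X$.

By (V2) there are points $v_i\in B(f(c),r\lambda^{-i})$ with $f^i(v_i)\in S$. Up to time $i$, the orbit of $v_i$ stays at distance at least $r$ from $c$. Afterwards it stays in the finite set $\bigcup_nf^n(S)$, which does not contain $c$.

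Each $v_i$ lies in a pullback of $W$, so it is a principal value. Since $v_i\to f(c)$, for large $i$ it has two distinct preimages $a_i,b_i$ tending to $c$. These differ from $c$, because their orbits contain $z$. A subsequence has the required properties. ∎

Choose balls $V_i=B(c,\varepsilon_i)$ containing $a_i$ and $b_i$, with $\varepsilon_i$ decreasing to $0$. By discarding finitely many indices, we can make $\varepsilon_1<\eta$ as small as we wish.

**Pairs.** Call $\{a_i,b_i\}$ the *$(i,0)$-pair*. Suppose $\{a,b\}$ is an $(i,j)$-pair lying in a pullback $V$ of $V_i$ of order $j$. Both points are principal values, so they have equally many preimages in each component of $f^{-1}(V)$. In each component, match the preimages of $a$ with those of $b$ in any way. The results are the *$(i,j+1)$-pairs*.

The $(i,j)$-pairs partition $f^{-j}\{a_i,b_i\}$. By (3.1), each has diameter at most $C_0\varepsilon_i\lambda^{-j}$. By Lemma 4.1(2), distinct pairs are disjoint.

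### 4.3. Shortcuts outside the repellor

We now join the two points of each pair in a larger ambient space. The identifications resemble those used by Laakso [La], but they take place off $X$. Fix $r>0$ with $C_0r\le\eta/2$, and assume $C_0\varepsilon_1<r/2$.

**The new system.** Let $n_i\ge2$ be any integers tending to infinity. Consider the fbc
$$G:\mathfrak X_1\times[0,\tfrac12)\to\mathfrak X_0\times[0,1),\qquad G(x,t)=(f(x),2t).$$
For every $(i,j)$-pair $\{a,b\}$, glue $(a,2^{-n_i-j})$ to $(b,2^{-n_i-j})$. Let $\pi$ be the quotient map, and let $\mathfrak Y_1\subset\mathfrak Y_0$ be the images of the two products.

The glued pairs are disjoint and their diameters tend to zero, so $\pi$ is closed, with finite fibers. Hence $\mathfrak Y_0$ is metrizable, locally compact and locally connected. The subset $\mathfrak Y_1$ is open and relatively compact, and both spaces have finitely many components.

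The map $G$ sends each glued pair to a glued pair or to a single point. It therefore descends to a continuous map $g:\mathfrak Y_1\to\mathfrak Y_0$. The fibers of $G$ over the two points of a glued pair are matched, so they project to the same unordered tuple. The projected fiber over $(x,t)$ consists of $d$ distinct points if $x$ is a principal value and $t$ is not a power of $2$. By the fiber criterion, $g$ is an fbc of degree $d$. Its repellor is $\pi(X\times\{0\})=X$, and $g=f$ there. In particular [Irreducibility] holds.

**Structure of pullbacks.** For $x\in X$, take the largest open set whose $\pi$-preimage lies in $B(x,r/2)\times[0,\frac12)$, and let $W_x$ be its component containing $x$. Let $\mathcal W_0$ be a finite cover of $X$ by such sets.

Let $\widetilde W$ be a pullback of $W_x$ of order $n$, and put $A=\pi^{-1}(\widetilde W)$. Then
$$A\subset f^{-n}(B(x,r/2))\times[0,2^{-n}).$$
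Let $\mathcal Q$ be the set of pullbacks $Q$ of $B(x,r)$ under $f^n$ for which $Q\times[0,1)$ meets $A$. Call a glued pair in $A$ a *link* if its two points lie over different members of $\mathcal Q$. Since $\widetilde W$ is connected, the links make $\mathcal Q$ a connected graph. If a link comes from an $(i,j)$-pair, call $j$ its *time*.

*Every link has time $j<n$.* The pair lies in a pullback $V$ of $V_i$ of order $j$. If $j\ge n$, then $f^n(V)$ has diameter less than $r/2$ and meets $B(x,r/2)$. So $V$ lies in a single $Q$, and the pair is not a link.

*All links have the same time.* Suppose a link of time $j$ has an end over $Q$. Then $f^j(Q)$ meets $V_1$ and has diameter at most $\eta/2$, so
$$f^j(Q)\subset B(c,\eta).\tag{4.1}$$
If a link of time $j'<j$ also had an end over $Q$, then $f^j(Q)$ would contain a point $f^{j-j'}(a_{i'})$. This contradicts Lemma 4.1(2). The claim follows because the graph is connected.

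**Axiom [Degree].** Suppose there are links, and let $j$ be their time. By (4.1) and the construction of the pairs, $\bigcup\mathcal Q$ lies in one pullback of $B(c,\eta)$ of order $j$. Moreover $f^{j+1}$ identifies the two ends of each link. So it maps all members of $\mathcal Q$ to the same pullback of $B(x,r)$.

Writing $f^n=f^{n-j-1}\circ f\circ f^j$, we see that $f^n$ is at most $dp^2$-to-one on $\bigcup\mathcal Q$. This also holds if there are no links. Hence $\#\mathcal Q\le dp^2$, and $g^n$ has degree at most $dp^2$ on $\widetilde W$.

**Axiom [Expansion].** A link lies at height less than $2^{-n}$, so $n_i+j>n$. Its diameter is at most $C_0\varepsilon_i\lambda^{-j}$. This tends to zero uniformly as $n\to\infty$, because $i$ or $j$ must be large. The members of $\mathcal Q$ are bounded in number and have diameter at most $C_0r\lambda^{-n}$. So the diameter of $A$ tends to zero uniformly. Since $A$ meets $X\times\{0\}$, [Expansion] follows. Thus $g$ is a realization of $f|_X$.

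**The gauge of $g$.** There is $n_0\ge1$ such that each segment $\pi(\{x\}\times[0,2^{-n_0}])$ with $x\in X$ lies in an element of $\mathcal W_0$. The set $\pi(\{a_i,b_i\}\times[0,2^{-n_i}])$ is an arc from $a_i$ to $b_i$. For large $i$, the iterate $g^{n_i-n_0}$ maps it onto such a segment. So a visual metric $\theta$ of $g$, with factor $\mu$, satisfies
$$\theta(a_i,b_i)\lesssim\mu^{-n_i}.$$

Now let $\theta_1,\theta_2,\dots$ be any compatible metrics on $X$. Choose the $n_i$ so that $n_i\ge i\,|\log\theta_k(a_i,b_i)|$ for all $k\le i$. Then the identity $(X,\theta)\to(X,\theta_k)$ is not Hölder for any $k$, so $\mathcal G(g)$ contains no $\theta_k$. Hence no countable family of gauges includes those of all realizations. This proves Theorem 1.2(2). ∎

**Remark.** If $\mathfrak X_0=X$, as for a Lattès map, then $W_x\cap X=B(x,r/2)$ is connected. So in [HP, Theorem 3.5.3(2)], which compares the gauge of a system with that of its restriction to $X$, the sets $U\cap X$ should be assumed connected at all levels. Connectedness at level zero is not enough.

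### 4.4. Conjugacies which are not quasisymmetric

Suppose now that some component of $X$ is a point. We exchange small clopen sets near the two points of each pair. The model is the marker construction of automorphisms of one-sided shifts [BFK].

**Lemma 4.2 (Isolated pieces).** *There is $\kappa\in(0,1]$ such that each ball $B(v,r)$, with $v\in X$ and $r\le r_0$, contains a nonempty set $R\subset X\setminus\{v\}$ with $D(R,X\setminus R)\ge\kappa r$.*

**Proof.** Preimages of a point component are point components. They are dense, and they have arbitrarily small clopen neighborhoods in $X$. So there is a finite family of nonempty clopen subsets of $X$ with two disjoint members in each ball $B(x,r_0/2)$, $x\in X$. Let $\kappa_0\in(0,r_0/2)$ be less than the distance from each member to its complement in $X$.

Take the least $n$ with $C_0r_0\lambda^{-n}<r$. The pullback $V$ of $B(f^n(v),r_0)$ of order $n$ containing $v$ lies in $B(v,r)$. Choose a member $R_0\subset B(f^n(v),r_0/2)$ of the family which omits $f^n(v)$, and put $R=V\cap f^{-n}(R_0)$. For $y\in R$, properties (V1) and (V2) show that $B(y,\kappa_0\lambda^{-n})$ lies in $V$ and meets $X$ only in $R$. Since $\lambda^{-n}\asymp r$, the lemma follows. ∎

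**The involutions.** Assume $2C_0\varepsilon_1<\kappa\eta$. Choose radii $r_i\le(D(a_i,b_i)/2)^i$, with $2r_i\le r_0$, so small that:

- all pullbacks of $B(f(a_i),2r_i)$ map homeomorphically onto it;
- the balls of radius $2r_i/\lambda$ about $a_i$ and $b_i$ lie in $V_i$, and all these balls are pairwise disjoint.

Take $R_i\subset B(f(a_i),r_i)$ from Lemma 4.2. If $a$ belongs to an $(i,j)$-pair, put $r(a)=r_i\lambda^{-j-1}$. Then $B(a,2r(a))$ is a pullback of $B(f(a_i),2r_i)$ of order $j+1$. Let $R(a)$ be the preimage of $R_i$ in it. By (V2),
$$R(a)\subset B(a,r(a))\setminus\{a\},\qquad D(R(a),X\setminus R(a))\ge\kappa r(a).\tag{4.2}$$

For fixed $j$, the sets $R(a)$ are disjoint. Define an involution $\tau_j$ of $X$ as follows. For every $i$ and every $(i,j)$-pair $\{a,b\}$, it exchanges $R(a)$ and $R(b)$ so that $f^{j+1}\tau_j=f^{j+1}$. Elsewhere it is the identity.

On the sets belonging to the index $i$, the map $\tau_j$ moves points by at most $C_0\varepsilon_i\lambda^{-j}$. It is therefore a uniform limit of exchanges of finitely many clopen sets, and so it is continuous. By the construction of the pairs,
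$$f\tau_0=f,\qquad f\tau_j=\tau_{j-1}f\quad(j\ge1).\tag{4.3}$$

**The involutions commute.** Let $\{a,b\}$ be an $(i,j)$-pair and let $k>j$. Suppose $\tau_k$ moves a point $x\in R(a)$. Then $f^k(x)\in V_1$, while $D(f^k(a),c)\ge\eta$. By (V2) this forces $\lambda^kr(a)\ge\eta/2$. Hence
$$D(x,\tau_k(x))\le C_0\varepsilon_1\lambda^{-k}\le\frac{2C_0\varepsilon_1}{\eta}\,r(a)<\kappa r(a).$$
By (4.2), $\tau_k$ preserves $R(a)$. It therefore also preserves the fixed set of $\tau_j$.

For $x\in R(a)$, both $\tau_k\tau_j(x)$ and $\tau_j\tau_k(x)$ lie in $R(b)$. By (4.3), $f^{j+1}$ sends both to $\tau_{k-j-1}f^{j+1}(x)$. Since $f^{j+1}$ is injective on $R(b)$, they are equal.

**Conclusion.** The maps $h_n=\tau_n\cdots\tau_0$ are continuous involutions. They converge uniformly, and $fh_n=h_{n-1}f$. Their limit $h$ is thus a continuous involution commuting with $f$.

By (4.2) and Lemma 4.1(2), every $\tau_j$ fixes $a_i$, so $h(a_i)=a_i$. On the other hand, $h(R(a_i))=R(b_i)$. For $x_i\in R(a_i)$ we obtain
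$$D(x_i,a_i)\le r_i,\qquad D(h(x_i),h(a_i))\ge D(a_i,b_i)-r_i\ge r_i^{1/i}.$$
So $h$ is not Hölder, and hence not quasisymmetric. This proves Theorem 1.2(3). ∎

## 5. Conformal dimension

The *Ahlfors regular conformal dimension* $\dim_{AR}$ is the infimum of the dimensions of the Ahlfors regular metrics in a gauge. A *path* will mean a finite sequence of points, and its *steps* are the distances between consecutive points.

We use one half of a theorem of Carrasco Piaggio [Ca]; see also Murugan [Mu]. This version concerns discrete paths and needs no connectedness hypothesis.

> Let $X$ be a compact, doubling, uniformly perfect metric space, and let $q>0$. Given $\Lambda>1$, $0<r<R\le1$, $x\in X$ and a maximal $r$-separated set $N$, consider the paths of distinct points of $N$, with steps at most $\Lambda r$, from $B(x,R)$ to $X\setminus B(x,2R)$. Their $q$-modulus is the infimum of $\sum_N\varphi^q$ over the functions $\varphi\ge0$ whose sum along each such path is at least $1$. Suppose that for every $\Lambda$ this modulus tends to $0$ uniformly as $r/R\to0$. Then $\dim_{AR}X\le q$.

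The two metrics to be compared need not be Hölder equivalent. We use their topological equivalence at a single scale, and the dynamics carries the estimate to all others. The product of weights below is a dynamical form of the submultiplicativity argument in [BK] and [Ca].

**Proof of Theorem 1.3.** Let $D$ and $D'$ be ambient visual metrics of two realizations. We may assume that $\lambda,r_0,C_0,p$ are the same for both. Let $\theta$ be a $Q$-regular metric quasisymmetric to $D|_X$, and let $q>Q$. By symmetry it suffices to show that $\dim_{AR}(X,D')\le q$.

*Step 1: two properties of both metrics.* Put $r_1=r_0/3$ and $A=2C_0$.

- **(i)** If a path in $X$ has steps at most $r_1\lambda^{-n}$ and diameter at least $A\lambda^{-n}$, its image under $f^n$ has diameter at least $r_1$.
- **(ii)** For fixed $C$, the map $f^n$ has bounded multiplicity on the balls of $X$ of radius $C\lambda^{-n}$.

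If (i) failed, the ambient balls of radius $2r_1\lambda^{-n}$ about the points of the path would have a connected union mapping into a ball of radius $r_0$. This contradicts (3.1). Property (ii) follows from [Degree] and doubling.

Choose $r_2\in(0,r_1]$ so that subsets of $X$ of $D'$-diameter at least $r_1$ have $D$-diameter at least $r_2$. Rescale $\theta$ so that sets of $D$-diameter at least $r_2$ have $\theta$-diameter at least $1$.

*Step 2: a weight at one scale.* Let $w(x)$ and $\bar w(x)$ be the $\theta$-diameters of the $D$-balls of $X$ about $x$ of radii $5A\lambda^{-k}$ and $6A\lambda^{-k}$. By quasisymmetry, $\bar w(x)^Q$ is at most a constant times the regular measure of the second ball. By (ii), these balls have bounded overlap as $x$ ranges over a fiber of $f^k$. Since $\sup\bar w\to0$ as $k\to\infty$, we may fix $k$ such that
$$\sum_{f^k(x)=z}\bar w(x)^q\le\tfrac12\qquad\text{for all }z\in X.\tag{5.1}$$

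Now choose $\varepsilon\in(0,r_1]$ so that $D'(x,y)\le\varepsilon$ implies $D(x,y)\le r_1\lambda^{-k}$ on $X$. Call a path *$m$-fine* if its $D'$-steps are less than $\varepsilon\lambda^{-mk}$. Put
$$W_m=\prod_{0\le j<m}w\circ f^{jk},\qquad\overline W_m=\prod_{0\le j<m}\bar w\circ f^{jk}.$$

*Step 3: the sum of $W_m$ along an $m$-fine path of $D$-diameter at least $r_2$ is at least $1$.* We may assume $k$ was chosen with $A\lambda^{-k}\le r_2$. The case $m=0$ is trivial, so let $m\ge1$.

Cut the path into consecutive blocks, ending a block as soon as its $D$-diameter reaches $A\lambda^{-k}$. Add any remainder to the last block. For a block $\beta$, let $\beta^+$ be $\beta$ together with the next point of the path, if there is one. Then $\operatorname{diam}_D\beta^+\le4A\lambda^{-k}$, so $w\ge\operatorname{diam}_\theta\beta^+$ on $\beta$.

The path $f^k(\beta)$ is $(m-1)$-fine, and by (i) it has $D$-diameter at least $r_1$. By induction, the sum of $W_m$ over $\beta$ is at least $\operatorname{diam}_\theta\beta^+$. These numbers add up to at least the $\theta$-diameter of the whole path, which is at least $1$.

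*Step 4: the modulus for $D'$.* Let $\Lambda,r,R,x,N$ be as in the quoted theorem, with $r/R$ small. Take the least $n$ with $A\lambda^{-n}\le R/2$, and the largest $m$ with $\Lambda r<\varepsilon\lambda^{-n-mk}$. Then $m\to\infty$ as $r/R\to0$.

Each path under consideration has an initial part in $B(x,2R)$ of $D'$-diameter at least $R/2$. By (i), Step 3 applies to the image of this part under $f^n$. So the function equal to $W_m\circ f^n$ on $N\cap B(x,2R)$, and to $0$ elsewhere, is admissible.

Put $\varepsilon'=\varepsilon\lambda^{-k}/(2\Lambda)$. Let $S\subset X$ be a finite set meeting every $D'$-ball of $X$ of radius $\varepsilon'$. By (V2), each $u\in N$ is at $D'$-distance less than $\varepsilon'\lambda^{-n-mk}\le r/2$ from a point $u^*\in f^{-n-mk}(S)$. The map $u\mapsto u^*$ is therefore injective. By the choice of $\varepsilon$, we have $W_m(f^n(u))\le\overline W_m(f^n(u^*))$. Applying (ii) on $B(x,3R)$ and then (5.1) $m$ times, we get
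$$\sum_{u\in N\cap B(x,2R)}W_m(f^n(u))^q\lesssim\sum_{y\in f^{-mk}(S)}\overline W_m(y)^q\le\#S\cdot2^{-m}.$$
The modulus thus tends to zero uniformly, and $\dim_{AR}(X,D')\le q$. ∎

## 6. Semihyperbolic rational maps

A rational map of degree at least two is *semihyperbolic* if it has no parabolic cycle and no recurrent critical point in its Julia set. Such a map is metrically cxc near its Julia set for the spherical metric [HP, Theorem 4.2.4]. By (b), that metric lies in the gauge. The map is hyperbolic exactly when its Julia set contains no critical point.

**Theorem 6.1 (Conjugacies of Julia sets).** *Let $f$ be a semihyperbolic rational map with Julia set $J$.*

1. *If $f$ is hyperbolic or $J$ is connected, then every topological conjugacy from $f|_J$ to a semihyperbolic map on its Julia set is quasisymmetric.*
2. *If $f$ is not hyperbolic and some component of $J$ is a point, then some homeomorphism of $J$ commutes with $f$ and is not quasisymmetric.*

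*Every semihyperbolic polynomial falls under exactly one of these cases.*

The connected case of (1) is also indicated in [HP, §3.5.1]. In view of the remark in §4.3, we give a direct proof.

**Proof.** Part (2) and the hyperbolic case of (1) follow from Theorem 1.2. A disconnected polynomial Julia set has uncountably many components, and all but countably many are points [QY, KS]. This gives the last assertion.

Suppose $J$ is connected. It is then locally connected [Mi]. Let $h$ conjugate $f|_J$ to a semihyperbolic map $g$, and let $D,D'$ be ambient visual metrics for $f,g$ with the same $\lambda$ and $r_0$. Write $\Delta(z,s)$ for spherical disks. Choose $s_p>0$ so small that, for every $z\in J$:

- $\Delta(z,s_p)$ lies in $B_D(z,r_0)$ and misses the forward orbits of the critical points outside $J$;
- $h(J\cap\Delta(z,s_p))\subset B_{D'}(h(z),r_0)$;
- each pullback of $\Delta(z,s_p)$ contains at most one critical value of $f$.

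The last condition can be met by (3.1). It implies that all pullbacks of these disks, and of smaller ones, are simply connected.

By local connectedness, choose $s_{p-1}>\dots>s_0$ below $s_p$ so that, for each $z\in J$ and $k<p$, the set $J\cap\Delta(z,s_k)$ lies in a continuum $E_k\subset J\cap\Delta(z,s_{k+1})$. Choose $r\le r_0$ with $B_D(z,r)\subset\Delta(z,s_0)$ for all $z\in J$.

Let $x,y\in J$ with $D(x,y)<r\lambda^{-n}$, and put $z=f^n(x)$. Let $\widetilde\Delta_k$ be the pullback of $\Delta(z,s_k)$ of order $n$ containing $x$. Each of these contains $y$. The degrees of $f^n$ on $\widetilde\Delta_0,\dots,\widetilde\Delta_p$ are nondecreasing and lie between $1$ and $p$. So they agree for some consecutive indices $k,k+1$. By the Riemann–Hurwitz formula, all critical points of $f^n|_{\widetilde\Delta_{k+1}}$ lie in $\widetilde\Delta_k$. Hence its set $P$ of critical values lies in $E_k$.

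Let $O$ be a connected open set with $E_k\subset O\subset\Delta(z,s_{k+1})$. It contains an arc through all points of $P$, so $\pi_1(O\setminus P)$ maps onto $\pi_1(\Delta(z,s_{k+1})\setminus P)$. The preimage of $O$ in $\widetilde\Delta_{k+1}$ is therefore connected. Letting $O$ shrink to $E_k$, we find that the preimage $\widetilde E$ of $E_k$ in $\widetilde\Delta_{k+1}$ is a continuum in $J$. It contains $x$ and $y$.

The continuum $h(\widetilde E)$ is mapped by $g^n$ into $B_{D'}(h(z),r_0)$. By (3.1), $D'(h(x),h(y))\lesssim\lambda^{-n}$. So $h$ is Lipschitz from $D$ to $D'$, and by symmetry it is bi-Lipschitz. It is therefore quasisymmetric for the spherical metric. ∎

**Example.** Let $f(z)=27z(z-1)^2$. The critical point $1$ maps to the repelling fixed point $0$. The critical point $1/3$ maps to $4$ and escapes. So $f$ is semihyperbolic but not hyperbolic, its Julia set is disconnected, and Theorem 6.1(2) applies.

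**Remark.** For rational maps which are not polynomials, Theorem 6.1 leaves one case undecided: a disconnected Julia set which contains a critical point and has no point component. Theorems 1.1, 1.2(2) and 1.3 still apply there.
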